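\documentclass[onecolumn,10pt]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{algorithm}{Algorithm}
\newcommand{\ba}{\mathbf a}
\newcommand{\bc}{\mathbf c}
\newcommand{\bg}{\mathbf g}
\newcommand{\bh}{\mathbf h}
\newcommand{\bv}{\mathbf v}
\newcommand{\by}{\mathbf y}
\newcommand{\bz}{\mathbf z}
\newcommand{\bzero}{\mathbf 0}
\newcommand{\cC}{\mathcal C}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\rP}{\mathrm P}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\df}{d_{\mathrm{frac}}}

\begin{document}

\title{Short proofs for check node merging in linear programming decoding
and for bounds on the minimum and fractional distance}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Burshtein and Goldenberg showed that merging constraint nodes of a
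generalized LDPC code can only tighten the linear programming (LP)
relaxation, and that it changes nothing when the merged part of the graph is
cycle free. They also bounded the minimum and fractional distance with
quadratic complexity. We give short, self-contained proofs of these results.
First, the merging theorem is obtained from a single count of equations and
unknowns. Second, the linear-complexity LP decoder behind the distance bounds
is replaced by a fixed-step rule with an elementary analysis. Third, all the
distance inequalities are derived from one observation about penalized
objectives.
\end{abstract}

\section{Introduction}

Linear programming (LP) decoding~\cite{FWK} replaces the convex hull of a
code by a polytope assembled from the local constraints of its Tanner graph.
Burshtein and Goldenberg~\cite{BG} proposed to tighten this relaxation by
merging constraint nodes. Their central structural result, the merging theorem
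\cite[Propositions~1--3]{BG}, says that a merge never enlarges the polytope,
and that a cycle-free merge leaves it unchanged. They also used the relaxation
to bound the minimum and fractional distance of a code of length $N$ in
$O(N^2)$ operations \cite[Sections~V and~VI]{BG}.

The substance of the merging theorem is that the relaxation is exact on a
forest, and several proofs of this fact are known. The proof in~\cite{BG}
merges the nodes one at a time, and at each step constructs a joint
distribution and verifies its marginals. This is the gluing argument of
Vorob'ev~\cite{Vor}, which appears in compact form in the theory of junction
trees~\cite{WJ}. For parity checks the fact is \cite[Lemma~28]{VKcover}, and
it follows from the description of the polytope by graph covers given there.
One can also use dynamic programming from the leaves, as in the min-sum
algorithm~\cite{Wiberg}. Each of these arguments works its way through the
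tree to build a distribution, a decomposition of a cover, or a system of
messages.

The complexity bounds of~\cite{BG} rest on Burshtein's
analysis~\cite{Bur} of an iterative decoder of Vontobel and
Koetter~\cite{VKlow}. That analysis yields, in linear time, a feasible point
whose cost is within $\delta N$ of the optimum. Barman \emph{et
al.}~\cite[Proposition~1]{BLDR} later deduced a similar cost bound from a
general convergence theorem for the alternating direction method of
multipliers. Their statement does not assert feasibility.

We simplify these arguments in three ways. First, we prove the merging theorem
in one paragraph. The proof uses no induction, no ordering of the nodes and no
joint distribution. All it needs from a forest is that there are fewer edges
than nodes. Counting constraints at a vertex is a standard
technique~\cite{LRS}, and in LP decoding it has been used to study the active
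constraints and the fractional support of pseudocodewords~\cite{DGW,TSS}. We
are not aware of its earlier use for this theorem. Second, we obtain the
guarantee of~\cite{Bur} for a simpler algorithm, using one quadratic
potential. Third, we show that the penalty method of~\cite{BG}, which is
justified there by letting the penalty tend to infinity, gives the fractional
distance exactly with a penalty of order $N$. The same observation proves
\cite[Propositions~4 and~5]{BG}. We attain the complexity bounds with our own
algorithm, and do not reanalyze the iteration of~\cite{Bur}. The trellis
recursions, facet computations and experiments in~\cite{BG} are outside our
scope.

Section~\ref{sec:setting} fixes the notation, and Section~\ref{sec:merge}
proves the merging theorem. Section~\ref{sec:solver} treats approximate LP
decoding, which Section~\ref{sec:dist} applies to the distance bounds.
Section~\ref{sec:concl} concludes. The proofs assume only elementary facts
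about polytopes and linear codes.

\section{Linear Programming Decoding of GLDPC Codes}\label{sec:setting}

A generalized LDPC (GLDPC) code $\cC$ is given by a Tanner graph with $N$
variable nodes and no isolated nodes. Each constraint node $j$ has a set
$\cN_j$ of neighbors and a binary linear code
$\cC_j\subseteq\{0,1\}^{\cN_j}$. We write $c_i$ for a coordinate of a vector
$\bc$, and $\bc_j$ for its restriction to $\cN_j$. The codewords are the
binary vectors with $\bc_j\in\cC_j$ for all $j$. The fundamental polytope is
\[
\cQ=\{\bc\in\mathbb R^N:\ \bc_j\in\conv\cC_j\ \text{ for all } j\}
\subseteq[0,1]^N .
\]
The auxiliary variables $w_{j,\bg}$ in~\cite{BG} are the coefficients of these
convex combinations. A binary point of $\conv\cC_j$ belongs to $\cC_j$,
because it is a vertex of the unit cube.

Given log-likelihood ratios $\gamma_i$, the LP decoder minimizes
$\rP(\bc)=\sum_i\gamma_ic_i$ over $\cQ$. We denote the minimum by $\rP^*$.
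When the codeword $\bc$ is sent, the error probability $P_e(\bc)$ is the
probability that some other point of $\cQ$ has cost at most $\rP(\bc)$.

\section{Merging Constraint Nodes}\label{sec:merge}

For a set $V$ of constraint nodes, let $\cN_V=\bigcup_{j\in V}\cN_j$ and
\begin{align*}
\cC_V&=\{\bc\in\{0,1\}^{\cN_V}:\ \bc_j\in\cC_j\ \text{ for all } j\in V\},\\
\cQ_V&=\{\bc\in\mathbb R^{\cN_V}:\ \bc_j\in\conv\cC_j\ \text{ for all } j\in V\}.
\end{align*}
Merging $V$ creates one node with neighbors $\cN_V$ and local code $\cC_V$.
In the definition of the fundamental polytope, it therefore replaces $\cQ_V$
by $\conv\cC_V$. Let $\cQ'$ and $P'_e$ be the polytope and the error
probability after any family of sets has been merged. The sets may overlap,
and the original nodes may be kept or discarded.

\begin{proposition}[Merging theorem]\label{prop:merge}
We have $\cQ'\subseteq\cQ$ and $P'_e(\bc)\le P_e(\bc)$ for every codeword
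$\bc$. If each merged set $V$, together with $\cN_V$, induces a cycle-free
subgraph, then $\cQ'=\cQ$ and $P'_e(\bc)=P_e(\bc)$.
\end{proposition}

\begin{IEEEproof}
The claims about error probabilities follow from those about polytopes. Since
$\cQ_V$ is convex and contains $\cC_V$, it contains $\conv\cC_V$. For equality
in the cycle-free case, it suffices to show that every vertex $\bc$ of $\cQ_V$
is binary.

Suppose that $F=\{i:0<c_i<1\}$ is nonempty, and let $T$ be the set of nodes
$j\in V$ with $d_j=|\cN_j\cap F|\ge1$. For $j\in T$, the point $\bc_j$ is not
a vertex of $\conv\cC_j$, so $\bc_j\pm\bz_j\in\conv\cC_j$ for some
$\bz_j\ne\bzero$. Both points lie in the unit cube, so $\bz_j$ vanishes
outside $F$. We seek a vector $\by$, vanishing outside $F$, such that $\by_j$
is a multiple of $\bz_j$ for every $j\in T$. There are $|F|$ unknowns, and
node $j$ imposes $d_j-1$ homogeneous linear equations. The forest on $F\cup T$
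has $\sum_{j\in T}d_j$ edges and has fewer edges than nodes, so
\[
\sum_{j\in T}(d_j-1)<|F| .
\]
Hence there is a solution $\by\ne\bzero$. Then $\bc\pm t\by\in\cQ_V$ for small
$t>0$, and $\bc$ is not a vertex.
\end{IEEEproof}

\emph{Discussion.} The proof does not use the linearity of the local codes,
and it looks only at fractional coordinates. It thus gives more: a point of
$\cQ$ survives the merging of $V$ unless $V$ and the fractional coordinates of
that point span a cycle. To see this, apply the argument to the vertices of
the face of $\cQ_V$ obtained by fixing the binary coordinates of the point.
Taghavi and Siegel~\cite{TS} proved the corresponding statement for redundant
parity checks. They also showed, for plain LDPC codes, that the fractional
part of a nonintegral LP solution contains a cycle, but their proof relies on
exactness on trees.

\section{Approximate LP Decoding with Linear Complexity}\label{sec:solver}

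As in~\cite{BG}, we make the following assumptions for the complexity bounds.
\begin{enumerate}
\item[A1)] All node degrees are at most a constant $D$.
\item[A2)] Every local code has dual distance at least $3$.
\end{enumerate}
We count arithmetic operations and comparisons, and implied constants depend
only on $D$. In this section a local code may also be a coset of a linear code
satisfying A2.

Let $\bh=(\frac12,\dots,\frac12)$. By A2, the bits of a uniformly chosen word
of $\cC_j$ are uniform and pairwise independent. Averaging the words with a
prescribed $i$th bit shows that $\conv\cC_j$ contains
$\bh_j\pm\frac12\mathbf e_i$ for every $i\in\cN_j$, where $\mathbf e_i$ is the
$i$th unit vector. In particular, $\conv\cC_j$ has full dimension. List the
facet inequalities of all the local polytopes as
\[
s_k(\bc)=\ba_k\cdot\bc-b_k\ge0,\qquad \|\ba_k\|_1=1 .
\]
They define $\cQ$, and the points just found show that
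\begin{equation}\label{eq:slack}
s_k(\bh)\ge\tfrac12\max_i|a_{k,i}|\ge\frac1{2D}.
\end{equation}
By A1 only finitely many local polytopes can occur, so the list is built in
$O(N)$ operations. Each inequality involves at most $D$ variables, and each
variable occurs in $O(1)$ inequalities.

The following algorithm steps toward a violated inequality, and takes a step
back when the inequality has become too slack.

\begin{algorithm}\label{alg}
The input is the costs $\gamma_i$ and an accuracy $\delta\in(0,1]$. Put
$\epsilon=\delta/(4D)$ and $m_i=1+|\gamma_i|$.
\begin{enumerate}
\item \textbf{Initialization:} Set $n_k=0$ for all $k$, and
$c_i=\frac12-\gamma_i/(\delta m_i)$ for all $i$.
\item \textbf{Iteration:} Choose any $k$ such that either $s_k(\bc)<0$, or
$n_k>0$ and $s_k(\bc)>2\epsilon$. Let $\sigma=1$ in the first case and
$\sigma=-1$ in the second. Add $\sigma$ to $n_k$, and add
$\sigma\epsilon a_{k,i}/m_i$ to each $c_i$. Repeat as long as such a $k$
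exists.
\item \textbf{Exit:} Output $\bc$.
\end{enumerate}
\end{algorithm}

This is a fixed-step form of Hildreth's method~\cite{Hil}, applied to a
quadratically perturbed LP in the manner of~\cite{Man}. The iteration count
below follows the perceptron argument~\cite{Nov}, and perceptrons that retract
steps appear in~\cite{PT}. Mixing with $\bh$ to gain slack is taken
from~\cite{Bur}.

\begin{lemma}\label{lem:solver}
Let $W=\sum_im_i=N+\sum_i|\gamma_i|$. Under A1 and A2, Algorithm~\ref{alg}
stops after $O(W/\delta^4)$ operations. Its output lies in $\cQ$ and satisfies
$\rP^*\le\rP(\bc)\le\rP^*+\delta W$.
\end{lemma}

\begin{IEEEproof}
The counters $n_k$ stay nonnegative, so by~\eqref{eq:slack} the potential
\[
\Phi=\sum_im_i\left(c_i-\tfrac12\right)^2
+2\epsilon\sum_kn_k\bigl(s_k(\bh)-\epsilon\bigr)
\]
is nonnegative. Initially it is at most $W/\delta^2$. In both cases of Step~2
we have $\sigma(s_k(\bc)-\epsilon)<-\epsilon$, so an iteration changes $\Phi$
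by
\[
2\sigma\epsilon\bigl(s_k(\bc)-\epsilon\bigr)
+\epsilon^2\sum_i\frac{a_{k,i}^2}{m_i}<-2\epsilon^2+\epsilon^2=-\epsilon^2 .
\]
Hence there are at most $W/(\delta\epsilon)^2=16D^2W/\delta^4$ iterations.
Each affects $O(1)$ inequalities, so a list of the eligible indices $k$ can be
maintained with $O(1)$ operations per iteration.

At exit no inequality is violated, so $\bc\in\cQ$. Let $\bc^*\in\cQ$ be
optimal, and put $\by=(1-\delta)\bc^*+\delta\bh$. Then
$\rP(\by)\le\rP^*+\delta W/2$. By~\eqref{eq:slack} and the stopping rule,
$s_k(\by)\ge2\epsilon\ge s_k(\bc)$ whenever $n_k>0$. The identity
\[
\gamma_i+\delta m_i\left(c_i-\tfrac12\right)=\delta\epsilon\sum_kn_ka_{k,i}
\]
holds initially and is preserved by each iteration. Multiplying it by
$y_i-c_i$ and summing over $i$ gives
\[
\rP(\by)-\rP(\bc)+\delta\sum_im_i\left(c_i-\tfrac12\right)(y_i-c_i)
=\delta\epsilon\sum_kn_k\bigl(s_k(\by)-s_k(\bc)\bigr)\ge0 .
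\]
The sum on the left is at most $W/2$, since $\bc$ and $\by$ lie in the unit
cube. Thus $\rP(\bc)\le\rP(\by)+\delta W/2\le\rP^*+\delta W$.
\end{IEEEproof}

\section{Bounds on the Minimum and Fractional Distance}\label{sec:dist}

Assume that $\cC\ne\{\bzero\}$, and let $d_{\min}$ be its minimum distance.
The weight of $\bc\in\cQ$ is $|\bc|=\sum_ic_i$, and the fractional distance
$\df$ is the least weight of a nonzero vertex of $\cQ$. For a finite family
$\cP$ of affine functions, define
\[
\lambda(\cP)=\min_{p\in\cP}\ \min_{\bc\in\cQ}\ \bigl(|\bc|+p(\bc)\bigr).
\]

\begin{lemma}\label{lem:penalty}
Suppose that every $p\in\cP$ is nonnegative on $\cQ$ and has
$p(\bzero)\ge N$. Then $\df\le\lambda(\cP)\le|\bc|$ for every $\bc\in\cQ$ at
which some $p\in\cP$ vanishes.
\end{lemma}

\begin{IEEEproof}
The second inequality is immediate. For the first, each inner minimum is
attained at a vertex. At $\bzero$ the objective is at least $N\ge\df$, and at
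any other vertex it is at least the weight of that vertex.
\end{IEEEproof}

Let $\ell$ be the least weight of a point $\bc\in\cQ$ such that $\bc_r$ is a
nonzero word of $\cC_r$ for some constraint node $r$. Algorithm~2 of~\cite{BG}
fixes each such word in turn, bounds the resulting LP from both sides, and
takes minima. It therefore outputs a lower and an upper bound on
$\ell$.\footnote{We count the fixed bits in the weight. The objective
displayed in~\cite{BG} omits them. This is harmless for the lower bound, but
they must be restored for the upper bound.} Consequently,
\cite[Propositions~4 and~5]{BG} both follow from the next statement, which
needs neither A1 nor A2.

\begin{proposition}\label{prop:ell}
$\df\le\ell\le d_{\min}$.
\end{proposition}

\begin{IEEEproof}
For every node $r$ and every nonzero $\bg\in\cC_r$, let $\cP_1$ contain the
function $N\sum_{i\in\cN_r}|c_i-g_i|$, which is affine on the unit cube.
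Lemma~\ref{lem:penalty} gives $\df\le\lambda(\cP_1)\le\ell$. A nonzero
codeword lies in $\cQ$ and is nonzero on some $\cN_r$, so $\ell\le d_{\min}$.
\end{IEEEproof}

Fixing $\bc_r=\bg$ produces a \emph{shortened graph}. In each local code we
keep the words that agree with $\bg$, and then we delete the coordinates in
$\cN_r$. Each new local code is a coset or is empty. If one is empty, no point
of $\cQ$ has $\bc_r=\bg$, and the pair $(r,\bg)$ is skipped. Otherwise we drop
the constraint nodes that have no neighbors left.

\begin{proposition}\label{prop:complexity}
Assume A1 and A2, and let $\delta\in(0,1]$. In $O(N^2/\delta^4)$ operations
one can compute:
\begin{enumerate}
\item numbers $L\le d_{\min}$ and $U\ge\df$ with $U-L\le\delta N$;
\item a lower bound on $\df$ that is at least $\df-\delta N$.
\end{enumerate}
If the shortened graphs also satisfy A2, then in part~1 one can have
$L\le\ell\le U$.
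\end{proposition}

\begin{IEEEproof}
Let $\cP_2$ consist of the functions $Ns_k/s_k(\bzero)$ with $s_k(\bzero)>0$.
One of them vanishes at each nonzero vertex $\bv$. Otherwise every inequality
that is tight at $\bv$ would be tight at $\bzero$, and $(1\pm t)\bv$ would lie
in $\cQ$ for small $t$. Lemma~\ref{lem:penalty} now gives
$\lambda(\cP_2)=\df$.

Let $\cP$ be $\cP_1$ or $\cP_2$. It has $O(N)$ members, each with at most $D$
nonzero coefficients of size $O(N)$. For $\cP_2$ this uses the fact that
$s_k(\bzero)$ takes only finitely many values for a given $D$. Hence each
objective $|\bc|+p(\bc)$ is, up to an additive constant, a cost $\rP$ with
$W\le\kappa N$, where $\kappa\ge1$ is a constant. Run Algorithm~\ref{alg} on
each objective with accuracy $\delta/\kappa$. Let $U$ be the least value of
$|\bc|+p(\bc)$ obtained, and put $L=U-\delta N$. By Lemma~\ref{lem:solver},
this takes $O(N^2/\delta^4)$ operations and gives $L\le\lambda(\cP)\le U$.
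Taking $\cP=\cP_1$ proves part~1, and taking $\cP=\cP_2$ proves part~2.

For the last claim, a convex combination of binary words has a binary
coordinate only if all the words used agree there. So the points of $\cQ$ with
$\bc_r=\bg$ form the fundamental polytope of the shortened graph. Run
Algorithm~\ref{alg} on each of these $O(N)$ graphs, with all $\gamma_i=1$ and
accuracy $\delta/2$. Let $U$ be the least weight obtained, including the fixed
bits, and put $L=U-\delta N$. Since $W\le2N$, Lemma~\ref{lem:solver} gives
$L\le\ell\le U$.
\end{IEEEproof}

\emph{Discussion.} Parts~1 and~2 are the guarantees of
\cite[Sections~V and~VI]{BG}. The additional hypothesis in the last claim is
implicit in~\cite{BG}, where the theorem of~\cite{Bur}, which assumes A2, is
applied to the shortened graphs. Parts~1 and~2 do not need it.
Lemma~\ref{lem:penalty} also shows that the penalty $B=10N$ used in the
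experiments of~\cite{BG} loses nothing once the minimum over the facets is
taken. Because Lemma~\ref{lem:solver} depends on $\sum_i|\gamma_i|$ rather
than on $\max_i|\gamma_i|$, a penalty of this size is compatible with
quadratic complexity.

\section{Conclusion}\label{sec:concl}

We have given short proofs of the merging theorem and the distance bounds of
Burshtein and Goldenberg. First, a cycle-free merge changes nothing, because a
fractional point then has more free coordinates than equations. Second, a
fixed-step rule finds a feasible, nearly optimal point with linear complexity.
Third, a penalty of order $N$ excludes the zero vertex, and this reduces both
distance bounds to $O(N)$ linear programs over the fundamental polytope.

\begin{thebibliography}{99}

\bibitem{FWK} J.~Feldman, M.~J. Wainwright, and D.~R. Karger, ``Using linear
programming to decode binary linear codes,'' \emph{IEEE Trans. Inf. Theory},
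vol.~51, 2005.

\bibitem{BG} D.~Burshtein and I.~Goldenberg, ``Improved linear programming
decoding of LDPC codes and bounds on the minimum and fractional distance,''
arXiv:1012.1425, 2010.

\bibitem{Vor} N.~N. Vorob'ev, ``Consistent families of measures and their
extensions,'' \emph{Theory Probab. Appl.}, vol.~7, 1962.

\bibitem{WJ} M.~J. Wainwright and M.~I. Jordan, ``Graphical models,
exponential families, and variational inference,'' \emph{Found. Trends Mach.
Learn.}, vol.~1, 2008.

\bibitem{VKcover} P.~O. Vontobel and R.~Koetter, ``Graph-cover decoding and
finite-length analysis of message-passing iterative decoding of LDPC codes,''
arXiv:cs/0512078, 2005.

\bibitem{Wiberg} N.~Wiberg, ``Codes and decoding on general graphs,'' Ph.D.
dissertation, Link\"oping University, 1996.

\bibitem{Bur} D.~Burshtein, ``Iterative approximate linear programming
decoding of LDPC codes with linear complexity,'' \emph{IEEE Trans. Inf.
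Theory}, vol.~55, 2009.

\bibitem{VKlow} P.~O. Vontobel and R.~Koetter, ``Towards low-complexity
linear-programming decoding,'' arXiv:cs/0602088, 2006.

\bibitem{BLDR} S.~Barman, X.~Liu, S.~C. Draper, and B.~Recht, ``Decomposition
methods for large scale LP decoding,'' arXiv:1204.0556, 2012.

\bibitem{LRS} L.~C. Lau, R.~Ravi, and M.~Singh, \emph{Iterative Methods in
Combinatorial Optimization}. Cambridge University Press, 2011.

\bibitem{DGW} A.~G. Dimakis, A.~A. Gohari, and M.~J. Wainwright, ``Guessing
facets: Polytope structure and improved LP decoding,'' arXiv:0709.3915, 2007.

\bibitem{TSS} M.~H. Taghavi, A.~Shokrollahi, and P.~H. Siegel, ``Efficient
implementation of linear programming decoding,'' arXiv:0902.0657, 2009.

\bibitem{TS} M.~H. Taghavi and P.~H. Siegel, ``Adaptive methods for linear
programming decoding,'' arXiv:cs/0703123, 2007.

\bibitem{Hil} C.~Hildreth, ``A quadratic programming procedure,'' \emph{Naval
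Res. Logist. Quart.}, vol.~4, 1957.

\bibitem{Man} O.~L. Mangasarian, ``Iterative solution of linear programs,''
\emph{SIAM J. Numer. Anal.}, vol.~18, 1981.

\bibitem{Nov} A.~B.~J. Novikoff, ``On convergence proofs on perceptrons,'' in
\emph{Proc. Symp. Mathematical Theory of Automata}, 1962.

\bibitem{PT} C.~Panagiotakopoulos and P.~Tsampouka, ``The margin perceptron
with unlearning,'' in \emph{Proc. Int. Conf. Machine Learning}, 2010.

\end{thebibliography}

\end{document}
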